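\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Sln}{\mathrm{Sln}}
\newcommand{\rimw}{\mbox{\rm rim-}w}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IC}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\newcommand{\LL}{\mathbf L}
\newcommand{\rk}{\mathrm{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Suslinian number, local connectedness, rim-weight and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, Fedorchuk, Nikiel and Tuncali proved that $w(X)\le\Sln(X)^+$, where $\Sln(X)$ is the Suslinian number of $X$, and that equality requires a Suslin tree. We answer their three problems on sharpening this theorem. Our principal result is that every Suslinian continuum is the remainder of a locally connected compactification of one fixed locally finite graph. Hence the Suslin Hypothesis is equivalent to the metrizability of all hereditarily separable locally connected Suslinian continua. Next, all spaces with $\Sln(X)=\kappa$ have rim-weight $\le\kappa$ if and only if $\kappa<2^{\aleph_0}$ or no $\kappa^+$-Suslin tree exists. Finally, relative to an inaccessible cardinal, it is consistent that an $\aleph_2$-Suslin tree exists and yet every space with $d(X)\le\Sln(X)=\aleph_1$ has weight $\le\aleph_1$.
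\end{abstract}

\maketitle

In this paper we study how closely the weight of a continuum is controlled by its disjoint families of subcontinua. All spaces are Tychonov, continua need not be metrizable, and monotone maps are surjective. The symbols $w$, $d$, $hd$, $hl$ stand for weight, density, hereditary density and hereditary Lindel\"of number, and $\cc=2^{\aleph_0}$. Cardinal invariants are rounded up to $\aleph_0$. As in \cite{BFNT},
\begin{itemize}
\item the {\em Suslinian number} $\Sln(X)$ of a continuum $X$ is the supremum of the sizes of disjoint families of non-degenerate subcontinua of $X$;
\item for an arbitrary space $X$, $\Sln(X)$ is the least value of $\Sln$ on continua containing $X$;
\item the {\em rim-weight} $\rimw(X)$ is the least $\kappa$ such that $X$ has a base of open sets whose boundaries have weight $\le\kappa$.
\end{itemize}
Continua with countable Suslinian number are the {\em Suslinian} continua of Lelek \cite{Lelek}. A {\em $\kappa$-Suslin tree} is a tree of height $\kappa$ without chains or antichains of size $\kappa$, and the Suslin Hypothesis says that there is none for $\kappa=\aleph_1$.

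We shall use the following results of Banakh, Fedorchuk, Nikiel and Tuncali \cite{BFNT}, numbered as in the arXiv version. The first is their main theorem.
\begin{itemize}
\item[(B1)] $w(X)\le\Sln(X)^+$, and $w(X)\le\Sln(X)$ if there is no $\Sln(X)^+$-Suslin tree (Theorem 3).
\item[(B2)] $hl(X)\le\Sln(X)$ (Theorem 2).
\item[(B3)] If $\mu:X\to Z$ is the monotone factor in the monotone-light decomposition of a map $X\to Y$ of compact spaces, then $w(Z)\le w(Y)\cdot\Sln(X)$ and $\mu$ has at most $\Sln(X)$ non-degenerate fibers (Corollary 1).
\item[(B4)] A non-metrizable Suslinian continuum is the limit of a spectrum of length $\w_1$ of metrizable continua with monotone bonding maps (Corollary 5).
\item[(B5)] A continuum with $\Sln(X)<\cc$ has $\rimw(X)\le\Sln(X)$ (Theorem 5).
\item[(B6)] If the Suslin Hypothesis fails, then some hereditarily separable Suslinian continuum is not metrizable (Theorem 6).
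\item[(B7)] A $\kappa^+$-Suslin tree yields a linearly ordered continuum $L$ with $\Sln(L)=\kappa$ and $d(L)=w(L)=\kappa^+$ (Remark 1).
\end{itemize}

By (B7), the successor in (B1) cannot be dropped in general. The three problems of \cite{BFNT} concern three ways of removing it. Problem 3, which goes back to \cite{DNTTT}, asks whether locally connected Suslinian continua that are separable, or hereditarily separable, must be metrizable. Problem 1 asks whether $\rimw(X)\le\Sln(X)$ for all compact $X$. Problem 2 asks whether a $\kappa^+$-Suslin tree always gives a continuum with $hd(X)\le\Sln(X)=\kappa<w(X)$. They are answered in Corollary~\ref{SH}, Theorem~\ref{rim} and Theorem~\ref{mitchell}, respectively.

The earlier examples closest to Problem 3 each lack one of the required properties. The continuum constructed for (B6) has no non-degenerate locally connected subcontinuum. Under $\diamondsuit$, Hart and Kunen \cite{HK} built a non-metrizable locally connected continuum which is hereditarily separable and hereditarily Lindel\"of. It maps monotonically onto the Menger sponge, so it is not Suslinian. Dow and Hart \cite{DH} proved that every continuum of weight $\aleph_1$ is a remainder of the half-line. This puts a Suslin line inside a separable Suslinian continuum, but not a locally connected one. We replace the half-line by a suitable graph. Our recursion along a spectrum follows the plan of the proof of Parovi\v cenko's theorem in \cite{BS}, which is also one of the methods of \cite{DH}.

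\medskip

A {\em graph} $H$ is a set of vertices with a reflexive symmetric relation $\sim$. Its {\em edges} are the related pairs of distinct vertices, and $\|H\|$ is its geometric realization. A {\em morphism} is a map preserving $\sim$. A surjective morphism is {\em monotone} if preimages of connected sets are connected; equivalently, its fibers are connected and each edge is the image of an edge. Limits of functions on an infinite set are taken along the cofinite filter.

Let $H$ be an infinite connected locally finite graph. A {\em frame} is a compactification $\hat H=H\cup K$ of the discrete set $H$ in which every neighborhood $U$ of a point $z\in K$ contains an open neighborhood $V$ of $z$ such that
\begin{itemize}
\item[(F1)] all neighbors of vertices of $V$ lie in $U$;
\item[(F2)] any two vertices of $V$ are joined by a path in $U$.
\end{itemize}

\begin{lemma}\label{realize}
If $\hat H=H\cup K$ is a frame, then $K$ is the remainder of a locally connected compactification $X$ of $\|H\|$. If $K$ is first countable, then $X$ is locally path-connected.
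\end{lemma}

\begin{proof}
Embed $\hat H$ in a Tychonov cube and extend the inclusion of $H$ affinely over the edges. Let $X$ be the closure of the graph of the resulting map in the product of the cube and the one-point compactification of $\|H\|$. The cube has a base of convex sets. So (F1) shows that if one end of each edge in a net converges to $z\in K$, then the whole edges converge to $z$. Therefore the remainder of $X$ is $K$. Moreover, a neighborhood base at $z$ in $X$ is formed by the sets $U^*$, where $U$ is a neighborhood of $z$ in $\hat H$ and $U^*$ is $U$ together with the edges having both ends in $U$.

Given $U$, take $V$ as in (F2), and let $C$ be the component of the graph $U\cap H$ containing $V\cap H$. The set $N=\|C\|\cup(V\cap K)$ lies between $V^*$ and $U^*$, and the connected set $\|C\|$ is dense in it. So $X$ is locally connected.

Suppose that $K$ is first countable and $y\in V\cap K$. Since $H$ is countable, $y$ has a neighborhood base $U_0\supset V_0\supset U_1\supset V_1\supset\cdots$ in $\hat H$ such that $U_0\subset V$ and each pair $U_n,V_n$ satisfies (F2). Pick vertices $v_n\in V_n$ and join $v_n$ to $v_{n+1}$ in $U_n$. These paths together lead from $\|C\|$ to $y$ inside $N$. Thus $N$ is path-connected.
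\end{proof}

We record three simple facts about frames.
\begin{itemize}
\item[(O1)] Let $(K,\rho)$ be a compact metric space and $\varphi:H\to K$ a map under which non-empty open sets have infinite preimages. Removing finite sets of vertices from the sets $O\cup\varphi^{-1}(O)$, with $O$ open in $K$, gives the basic neighborhoods of points of $K$ in a metrizable compactification $H\cup_\varphi K$. It satisfies (F1) if $\rho(\varphi(x),\varphi(y))\to0$ on the set of edges. Every metrizable compactification of $H$ has this form, with $\varphi$ a nearest-point retraction.
\item[(O2)] Let $g:G\to H$ be a monotone morphism of locally finite graphs with finite fibers. If $H\cup_\varphi K$ is a frame, then so is its {\em pull-back} $G\cup_{\varphi g}K$, and there the diameters of the fibers of $g$ tend to zero. Conversely, a metrizable frame $\hat G$ in which these diameters tend to zero is the pull-back of the frame obtained by collapsing the fibers.
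\item[(O3)] Consider a spectrum of frames $G\cup K_\alpha$ whose bonding maps are the identity on $G$ and send remainders onto remainders. Its limit is a frame with remainder $\lim K_\alpha$.
\end{itemize}
Both (O2) and (O3) hold because preimages of neighborhoods form a base at the points of the remainder.

The next lemma lifts a frame along a monotone map, at the price of an arbitrarily slow enlargement of the graph.

\begin{lemma}\label{lift}
Let $\hat H=H\cup K$ be a metrizable frame, $p:K'\to K$ a monotone map of metrizable compacta, and $k:H\to\{1,2,\dots\}$ a function tending to infinity. Then there are a metrizable frame $\hat H'=H'\cup K'$ and a monotone morphism $q:H'\to H$ such that $|q^{-1}(x)|\le k(x)$ for all $x\in H$ and $q\cup p:\hat H'\to\hat H$ is continuous.
\end{lemma}

\begin{proof}
Fix metrics $\rho<1$ on $\hat H$ and on $K'$, and a retraction $\varphi:\hat H\to K$. For $j\in\w$ and $z\in K$ choose open neighborhoods $V_{j,z}\subset U_{j,z}$ of $z$ satisfying (F2), such that $\operatorname{diam}U_{j,z}<2^{-j}$ and
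\begin{itemize}
\item[(a)] if $y\in U_{j,z}$, or $y$ is adjacent to a vertex of $U_{j,z}$, then each point of $p^{-1}(\varphi(y))$ is at distance $<2^{-j}$ from $p^{-1}(z)$.
\end{itemize}
This is possible by (F1), since $p$ is closed. For $j=0$ we take $V_{0,z}=U_{0,z}=\hat H$. Choose finite sets $Z_j\subset K$ such that $W_j=\bigcup_{z\in Z_j}V_{j,z}$ contains $K$. Then $\hat H\setminus W_j$ is a finite set of vertices. By (F2) there are non-empty finite connected sets $C_{j,z}\subset H\cap U_{j,z}$, $z\in Z_j$, such that
\begin{itemize}
\item[(b)] $V_{j,z}\setminus W_{j+1}\subset C_{j,z}$;
\item[(c)] $C_{j,z}\cap C_{j+1,z'}\ne\emptyset$ whenever $V_{j,z}\cap V_{j+1,z'}\ne\emptyset$.
\end{itemize}
A vertex $x$ lies in $W_0$ and in only finitely many $W_j$. So by (b) it lies in some $C_{j,z}$. Let $j(x)$ be the least such $j$, and note that $j(x)\to\infty$. Put
$$\Psi(x)=\bigcup\{p^{-1}(z):j\in\w,\ z\in Z_j,\ x\in C_{j,z}\}.$$

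As $K'$ is totally bounded, there are functions $r_x:K'\to K'$ with at most $k(x)$ values such that $\theta(x)=\sup_a\rho(a,r_x(a))\to0$. Write $[x,a]=(x,r_x(a))$ and let
$$H'=\{[x,a]:x\in H,\ a\in\Psi(x)\}.$$
Declare $(x,c)\sim(y,c')$ if $x\sim y$ and $\rho(c,c')\le\tau(x)+\tau(y)$, where $\tau(x)=\theta(x)+2^{1-j(x)}$. Then
\begin{itemize}
\item[(d)] $[x,a]\sim[y,a']$ whenever $x\sim y$ and $\rho(a,a')\le 2^{1-j(x)}+2^{1-j(y)}$.
\end{itemize}
Let $q:H'\to H$ and $\varphi':H'\to K'$ be the two projections. Clearly $|q^{-1}(x)|\le k(x)$.

By (a), if $x\sim y$, then a point of $p^{-1}(\varphi(y))$ is within $2^{-j(x)}$ of each of the continua $p^{-1}(z)$ that make up $\Psi(x)$. For $y=x$, together with (d), this shows that $q^{-1}(x)$ is connected. For $y\ne x$ it shows that the edge $\{x,y\}$ is the image of an edge. So $q$ is monotone.

Now fix $b\in K'$ and $i\in\w$, and let
$$N_i=\{[y,a]:a\in\Psi(y),\ \rho(y,K)<2^{-i},\ \rho(a,b)<2^{1-i}\}.$$
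As $i\to\infty$, the sets $N_i$ leave every finite set and the sets $\varphi'(N_i)$ converge to $b$. Choose $z_i\in Z_i$ with $p(b)\in V_{i,z_i}$. By (a) there is $a_i\in p^{-1}(z_i)$ with $\rho(a_i,b)<2^{-i}$. The set $D_i=\{[y,a_i]:y\in C_{i,z_i}\}$ is a non-empty connected subset of $N_i$. Thus (O1) applies, and $\hat H'=H'\cup_{\varphi'}K'$ is a compactification satisfying (F1). The map $q\cup p$ is continuous, since $\theta(x)\to0$ and $\rho(x,p(a))<2^{-j(x)}$ for $a\in\Psi(x)$.

To prove (F2) at $b$, it suffices to join every vertex close enough to $b$ to $D_i$ inside $N_i$. Such a vertex has the form $[x,a]$ with $x\in C_{j,z}$ and $p(a)=z$, where $j>i$, $\rho(a,b)<2^{-i}$ and $z\in V_{i,z_i}$. Put $z_j=z$ and $a_j=a$. For $i<m<j$ choose $z_m\in Z_m$ with $z\in V_{m,z_m}$ and, by (a), a point $a_m\in p^{-1}(z_m)$ with $\rho(a_m,a)<2^{-m}$. The sets $D_m=\{[y,a_m]:y\in C_{m,z_m}\}$, $i\le m\le j$, are connected and lie in $N_i$, and $[x,a]\in D_j$. For $i\le m<j$, condition (c) gives a vertex $y\in C_{m,z_m}\cap C_{m+1,z_{m+1}}$. Since
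$$\rho(a_m,a_{m+1})<2^{1-m}+2^{-m-1}<2^{2-j(y)},$$
we get $[y,a_m]\sim[y,a_{m+1}]$ from (d). Hence $D_i\cup\dots\cup D_j$ is connected.
\end{proof}

We shall apply Lemma~\ref{lift} uncountably many times, so we need a countable graph with room for all the enlargements. It is assembled from finite pieces by amalgamating monotone morphisms, the operation used by Panagiotopoulos and Solecki \cite{PS} in their model of the Menger curve.

Fix a finite set $E$ and an integer $N\ge1$. A {\em marked graph} is a finite connected graph $F$ with a map $E\to F$. A morphism of marked graphs is {\em admissible} if it is monotone and preserves the marks. Every admissible $g:\Gamma\to F$ has {\em depth} $\ge0$. It has depth $\ge r+1$ if for each admissible $q:F'\to F$ with fibers of size $\le N$ there is an admissible $g':\Gamma\to F'$ of depth $\ge r$ with $qg'=g$.

\begin{lemma}\label{depth}
For every marked graph $F$ and every $r\in\w$ there is an admissible morphism $\Gamma\to F$ of depth $\ge r$.
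\end{lemma}

\begin{proof}
An induction on $r$ shows that if $g$ has depth $\ge r$ and $h$ is admissible, then $gh$ has depth $\ge r$. The lemma is trivial for $r=0$; assume it for $r$. Up to isomorphism there are finitely many admissible morphisms $q_i:F_i\to F$ with fibers of size $\le N$. Choose $g_i:\Gamma_i\to F_i$ of depth $\ge r$. Let $\Gamma$ consist of the tuples $(x_i)\in\prod_i\Gamma_i$ for which $q_ig_i(x_i)$ does not depend on $i$, with $\sim$ and the marks defined coordinatewise.

Each projection $h_i:\Gamma\to\Gamma_i$ is admissible: its fibers are products of connected graphs, and an edge can be lifted in every other coordinate separately. In particular, $\Gamma$ is connected. The morphism $q_ig_ih_i$ does not depend on $i$, and the morphisms $g_ih_i$ witness that it has depth $\ge r+1$.
\end{proof}

\begin{theorem}\label{remainder}
There is a countable connected locally finite graph $G$ with the following property. If $K$ is the limit of a spectrum of length $\w_1$ of metrizable continua with monotone bonding maps, then $K$ is the remainder of a frame on $G$, and hence of a locally connected compactification of $\|G\|$.
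\end{theorem}

\begin{proof}
Take disjoint sets $E_n$ with $|E_n|=n$. For $n\ge1$ apply Lemma~\ref{depth} with $E=E_{n-1}\cup E_n$ and $N=n$. We get a marked graph $\Gamma_n$ whose morphism onto the one-vertex graph has depth $\ge n$. Let $G$ be the disjoint union of the graphs $\Gamma_n$, with an additional edge joining the marks of $e$ in $\Gamma_n$ and $\Gamma_{n+1}$ for every $e\in E_n$.

A {\em reduction} is a sequence $g$ of admissible morphisms $g_n:\Gamma_n\to F_n$. Joining the marks of the graphs $F_n$ in the same way gives a graph $H$, and $g$ becomes a monotone morphism $G\to H$ with finite fibers. Divide $E_n$ into classes according to the edge of $H$ that an element determines, and let $m_n(g)$ be the least size of a class. Call $g$ {\em ample} if both $m_n(g)$ and the depth of $g_n$ tend to infinity.

Write $K=\lim\{K_\alpha,p^\alpha_\beta\}$. Inserting inverse limits at the limit stages keeps the bonding maps monotone. So we may assume that the spectrum is continuous, and also that $K_0$ is a point. For $\alpha<\w_1$ we construct metrizable frames $\hat G_\alpha=G\cup K_\alpha$ and ample reductions $g^\alpha$ such that
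\begin{enumerate}
\item $\mathrm{id}\cup p^\alpha_\beta:\hat G_\alpha\to\hat G_\beta$ is continuous for $\beta<\alpha$;
\item the diameters of the fibers of $g^\alpha$ tend to zero in $\hat G_\alpha$;
\item if $\beta<\alpha$, then for all large $n$ the morphism $g_n^\alpha$ {\em refines} $g_n^\beta$, that is, each of its fibers lies in a fiber of $g^\beta_n$.
\end{enumerate}
The theorem then follows from (O3) and Lemma~\ref{realize}.

Let $g^0$ consist of the constant morphisms. It is ample and its graph is a ray. Let $\hat G_0$ be the pull-back of the one-point compactification of this ray.

Suppose that $\hat G_\alpha$ and $g=g^\alpha:G\to H$ are given, and put $m_n=m_n(g)$. By (O2), $\hat G_\alpha$ is the pull-back of a frame $\hat H$. Choose integers $1\le k_n\le n$ tending to infinity so slowly that $k_nk_{n+1}\le\sqrt{m_n}$, with $k_n=1$ unless $g_n$ has depth $\ge1$. Apply Lemma~\ref{lift} to $\hat H$ and $p^{\alpha+1}_\alpha$, with $k=k_n$ on $F_n$. We obtain a frame $\hat H'=H'\cup K_{\alpha+1}$ and a morphism $q:H'\to H$. Put $F_n'=q^{-1}(F_n)$.

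An edge between $F_n$ and $F_{n+1}$ has at least one and at most $k_nk_{n+1}$ preimages in $H'$. Distribute its class in $E_n$ among these preimages so that each receives at least $\lfloor\sqrt{m_n}\rfloor$ elements. The ends of these edges then define marks on the graphs $F_n'$, and each $q:F_n'\to F_n$ is admissible. It is an isomorphism when $k_n=1$. So $g_n=qg_n'$ for some admissible $g_n':\Gamma_n\to F_n'$ whose depth is smaller than that of $g_n$ by at most one. The reduction $g^{\alpha+1}=(g'_n)$ is ample and its graph is $H'$. Let $\hat G_{\alpha+1}$ be the pull-back of $\hat H'$. Conditions (2) and (3) are clear, and (1) follows from the continuity of $q\cup p^{\alpha+1}_\alpha$.

Finally, let $\alpha$ be a limit ordinal. By (O3), $\hat G_\alpha=\lim_{\beta<\alpha}\hat G_\beta$ is a metrizable frame. Fix a metric on it and an increasing sequence $(\alpha_i)_{i\ge1}$ cofinal in $\alpha$. The supremum $\delta_i$ of the diameters of the fibers of $\hat G_\alpha\to\hat G_{\alpha_i}$ tends to zero. By compactness, a subset of $\hat G_\alpha$ with a sufficiently small image in $\hat G_{\alpha_i}$ has diameter $<\delta_i+1/i$. So we can choose $1<n_1<n_2<\cdots$ such that for all $n\ge n_i-1$
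\begin{itemize}
\item $m_n(g^{\alpha_i})\ge i$ and $g_n^{\alpha_i}$ has depth $\ge i$;
\item $g_n^{\alpha_i}$ refines $g_n^{\alpha_j}$ for all $j<i$;
\item the fibers of $g_n^{\alpha_i}$ have diameter $<\delta_i+1/i$ in $\hat G_\alpha$.
\end{itemize}
Put $g_n^\alpha=g_n^{\alpha_i}$ for $n_i\le n<n_{i+1}$, and $g^\alpha_n=g^0_n$ for $n<n_1$. Then (1)--(3) hold and the depths tend to infinity. For $n_i\le n<n_{i+1}-1$ we have $m_n(g^\alpha)=m_n(g^{\alpha_i})\ge i$. For $n=n_{i+1}-1$, each class of $E_n$ for $g^\alpha$ is a union of classes for $g^{\alpha_{i+1}}$, because $g_n^{\alpha_{i+1}}$ refines $g_n^{\alpha_i}$. Hence $m_n(g^\alpha)\ge i$ in this case too, and $g^\alpha$ is ample.
\end{proof}

Applying this to Suslinian continua, we obtain our principal result.

\begin{theorem}\label{embed}
Every Suslinian continuum $K$ lies in a locally path-connected Suslinian continuum $X$ such that $X\setminus K$ is dense in $X$ and homeomorphic to $\|G\|$. In particular, $X$ is separable, and it is hereditarily separable if $K$ is.
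\end{theorem}

\begin{proof}
Theorem~\ref{remainder} applies to $K$, by (B4) or with a constant spectrum. By (B2), $K$ is first countable. So Lemma~\ref{realize} gives a locally path-connected compactification $X=\|G\|\cup K$, which is connected because $\|G\|$ is.

A non-degenerate subcontinuum of $X$ that does not lie in $K$ meets the open set $\|G\|$. By boundary bumping it contains a non-degenerate subcontinuum of $\|G\|$, and hence an interval of an edge. A disjoint family of such intervals is countable, so $X$ is Suslinian. The last assertion holds because $\|G\|$ is second countable.
\end{proof}

Combining Theorem~\ref{embed} with (B1) and (B6) answers both versions of Problem~3 of \cite{BFNT}.

\begin{corollary}\label{SH}
The following statements are equivalent:
\begin{enumerate}
\item the Suslin Hypothesis;
\item every separable locally connected Suslinian continuum is metrizable;
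\item every hereditarily separable locally path-connected Suslinian continuum is metrizable.
\end{enumerate}
\end{corollary}

\begin{remark}
For continua of weight $\le\aleph_1$ the hypothesis of Theorem~\ref{remainder} is also necessary. Let $X=\|G\|\cup K$ be a locally connected compactification. Extend a given map of $K$ into the Hilbert cube over $X$, add a coordinate vanishing exactly on $K$, and take the monotone factor $\mu:X\to Z$. A locally connected continuum with a light map into a metrizable compactum is metrizable \cite{Mar}. So the given map factors through the monotone map $\mu|K$ onto a metrizable continuum. Repeating this $\w_1$ times produces the spectrum.
\end{remark}

We turn to the rim-weight. The next theorem shows that (B1) and (B5) together cover exactly the cardinals for which $\rimw\le\Sln$ holds. The auxiliary space $P$ in the proof is obtained by the familiar method of refining a metric topology along convergent sequences, see \cite{vD} and \cite{Ter}.

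\begin{theorem}\label{rim}
For an infinite cardinal $\kappa$ the following statements are equivalent:
\begin{enumerate}
\item every space $X$ with $\Sln(X)=\kappa$ has $\rimw(X)\le\kappa$;
\item every continuum $X$ with $\Sln(X)=\kappa$ has $\rimw(X)\le\kappa$;
\item $\kappa<\cc$ or there is no $\kappa^+$-Suslin tree.
\end{enumerate}
\end{theorem}

\begin{proof}
The rim-weight does not increase on passing to a subspace, so (1) and (2) are equivalent. By (B1) and (B5), (3) implies (2). Assume now that $\kappa\ge\cc$ and that a $\kappa^+$-Suslin tree exists. Take $L$ as in (B7), with least element $0$.

Let $D$ be a countable dense subset of the square $Q=[0,1]^2$. List as $(A_\xi)_{\xi<\cc}$ all sets $A\subset D$ for which $\overline A\cap\overline{D\setminus A}$ has size $\cc$. By recursion choose distinct points $q_\xi\in\overline{A_\xi}\cap\overline{D\setminus A_\xi}$ outside $D$. Choose a sequence $S_\xi\subset D$ converging to $q_\xi$ with infinitely many terms in each of $A_\xi$ and $D\setminus A_\xi$. Topologize $P=D\cup\{q_\xi:\xi<\cc\}$ by making the points of $D$ isolated and taking as basic neighborhoods of $q_\xi$ the sets $\{q_\xi\}\cup S$ with $S$ cofinite in $S_\xi$. Then $P$ is locally compact and zero-dimensional, and the inclusion $P\to Q$ is continuous. Compact subsets of $P$ are countable, and hence nowhere dense in $Q$. We claim that
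\begin{itemize}
\item[$(*)$] there are no clopen set $B\subset P$ and non-empty open sets $O_0,O_1\subset Q$ with $O_0\cap P\subset B$ and $O_1\cap B=\emptyset$.
\end{itemize}
Otherwise put $A=B\cap D$. The closed set $\overline A\cap\overline{D\setminus A}$ separates the square, so it has size $\cc$. Thus $A=A_\xi$ for some $\xi$. But then $q_\xi$ lies in the closure of both $B$ and $P\setminus B$ in $P$, which is impossible.

Let $Y=P\times(L\setminus\{0\})$, with one-point compactification $Y\cup\{\infty\}$, and put
$$X=(Q\times\{\infty\})\cup\{(p,(p,l)):(p,l)\in Y\}\subset Q\times(Y\cup\{\infty\}).$$
This is a compact space, which we regard as the disjoint union of $Q$ and the open set $Y$. For each $p\in P$, the set $\{p\}\times(L\setminus\{0\})$ together with the point $p\in Q$ is a copy of $L$. So $X$ is a continuum. By boundary bumping and the zero-dimensionality of $P$, each non-degenerate subcontinuum of $X$ contains a non-degenerate subcontinuum of $Q$ or of one of these $\cc$ copies of $L$. Hence $\kappa\le\Sln(X)\le\cc+\cc\cdot\kappa=\kappa$.

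Every base of $X$ contains a set $V$ that meets $Q$ and satisfies $Q\not\subset\overline V$. Suppose that $w(\partial V)\le\kappa$. The projection of $Y\cap\partial V$ to $L$ has density $\le\kappa$, so it omits some $l\ne0$. Then $B=\{p\in P:(p,l)\in V\}$ is clopen in $P$. Being a neighborhood of a point of $Q$, the set $V$ contains all $(p,l)$ with $p\in(O\cap P)\setminus C$, for some non-empty open $O\subset Q$ and some compact $C\subset P$. So $O_0=O\setminus C$ is a non-empty open subset of $Q$ with $O_0\cap P\subset B$. The same argument for $X\setminus\overline V$ gives $O_1$, contradicting $(*)$. Therefore $\rimw(X)>\kappa$, and (2) fails.
\end{proof}

In the constructible universe $\LL$ we have $\cc=\aleph_1$, and every uncountable regular cardinal that is not weakly compact carries a Suslin tree \cite{Jen}. So there the answer to Problem 1 of \cite{BFNT} is as negative as possible.

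\begin{corollary}
In $\LL$, for every uncountable $\kappa$ there is a continuum $X$ with $\Sln(X)=\kappa$ and $\rimw(X)=\kappa^+$.
\end{corollary}

It remains to consider spaces of small density. Here, in contrast with the countable case, the successor in (B1) can disappear although Suslin trees exist. Following \cite{FKS}, we say that $\mathcal P(\w)$ has the {\em weak Freese--Nation property} if one can assign to each $a\subset\w$ a countable family $f(a)\subset\mathcal P(\w)$ so that whenever $b\subset a$, some $c\in f(a)\cap f(b)$ satisfies $b\subset c\subset a$.

\begin{theorem}\label{wfn}
If $\mathcal P(\w)$ has the weak Freese--Nation property, then $w(X)\le\aleph_1\cdot\Sln(X)$ for every separable space $X$.
\end{theorem}

\begin{proof}
Passing to the closure in a suitable continuum, we may assume that $X$ is compact. Put $\kappa=\aleph_1\cdot\Sln(X)$. Let $D$ be a countable dense set and let $f$ witness the property for $\mathcal P(D)$. Take an increasing chain $(M_i)_{i<\w_1}$ of elementary submodels of a large $H(\chi)$, each of size $\kappa$, with $\kappa\cup\{\kappa,X,D,f\}\subset M_0$ and $M_i\in M_{i+1}$. Let $M$ be its union. Every element of $M_i$ of size $\le\kappa$ is a subset of $M_i$, and the same holds for $M$.

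Suppose that $w(X)>\kappa$. Then all functions in $C(X)\cap M$ agree at two distinct points $x,y$. Choose $h\in C(X)$ with $h(x)=0$ and $h(y)=1$, and put
$$a_0=\{u\in D:h(u)<2/3\},\qquad a_1=\{u\in D:h(u)>1/3\}.$$
The family $\mathcal B=\bigcup_{e<2}\{c\in M\cap f(a_e):c\subset a_e\}$ is countable, so it lies in some $M_i$. Let $\Delta$ be the diagonal product of the functions in $C(X)\cap M_i$. By (B2), each closed set belonging to $M_i$ is an intersection of zero-sets of such functions, and hence a union of fibers of $\Delta$. For $c\in\mathcal B$ the set $\overline c\in M_i$ omits $x$ or $y$. Consequently, it misses the fiber $\Delta^{-1}(\Delta(x))$.

Let $\mu:X\to Z$ be the monotone factor of $\Delta$; it belongs to $M$. By (B3), $w(Z)\le\kappa$, so the functions in $C(Z)\cap M$ separate the points of $Z$. Hence $x$ and $y$ lie in one fiber $F$ of $\mu$. By (B3) again, $\mu$ has at most $\kappa$ non-degenerate fibers, so $F\in M$. Pick $z\in F\cap M$. By (B2), $M$ contains all members of some neighborhood base at $z$. Take an open neighborhood $O\in M$ of $z$ such that $b=O\cap D$ is contained in $a_e$ for some $e<2$. Since $f(b)\subset M$, there is $c\in\mathcal B$ with $b\subset c$. Then $z\in\overline c\cap\Delta^{-1}(\Delta(x))$, a contradiction.
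\end{proof}

To pass from separable spaces to spaces of density $\aleph_1$, we use Mitchell's forcing \cite{Mi} in the form given by Abraham \cite{Ab}. Let $\lambda$ be inaccessible, and let $\IC_I$ be the poset of finite partial functions from $I\times\w$ to $2$. For $\alpha<\lambda$ the poset $\IM^\alpha$ consists of pairs $(p,q)$, where $p\in\IC_{[\alpha,\lambda)}$ and $q$ assigns to each $\beta$ in a countable subset of $(\alpha,\lambda)$ a nice $\IC_{[\alpha,\beta)}$-name for a countable partial function from $\w_1$ to $2$. We put $(p',q')\le(p,q)$ if $p'\supset p$, $\operatorname{dom}q'\supset\operatorname{dom}q$, and $p'|\beta$ forces $q'(\beta)\supset q(\beta)$ for all $\beta\in\operatorname{dom}q$.

Let $\mathcal G$ be $\IM^0$-generic over $\LL$, with Cohen part $\mathcal C$. Let $W_\alpha$ be the intermediate model obtained by restricting $p$ to $\alpha$ and $q$ to $\alpha+1$. We need the following standard properties of this forcing.
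\begin{itemize}
\item[(M1)] $\IM^0$ is $\lambda$-Knaster, preserves $\w_1$ and turns $\lambda$ into $\w_2$.
\item[(M2)] Every subset of $\w$ in $\LL[\mathcal G]$ belongs to $\LL[\mathcal C]$.
\item[(M3)] $W_\alpha$ has fewer than $\lambda$ subsets of $\w_1$, and each family of at most $\aleph_1$ subsets of $\w_1$ in $\LL[\mathcal G]$ lies in some $W_\alpha$.
\item[(M4)] $\LL[\mathcal G]$ is a generic extension of $W_\alpha$ by $\IM^\alpha$ as defined in $W_\alpha$.
\end{itemize}

We say that $S$ {\em separates} $A$ from $B$ if $A\subset S$ and $B\cap S=\emptyset$. The next lemma adapts the usual proof of the approximation property, see \cite{Mi2}, to pairs of sets.

\begin{lemma}\label{sep}
Let $\alpha<\lambda$ and let $A,B\in\LL[\mathcal G]$ be subsets of $\w_1$. Suppose that for every $\eta<\w_1$ some set in $W_\alpha$ separates $A\cap\eta$ from $B\cap\eta$. Then some set in $W_\alpha$ separates $A$ from $B$.
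\end{lemma}

\begin{proof}
Work in $W_\alpha$ and suppose that $(p,q)\in\IM^\alpha$ forces $\dot A,\dot B$ to be a counterexample. Write $q'\le^*q$ if $(\emptyset,q')\le(\emptyset,q)$. Decreasing sequences of length $\w$ have lower bounds in this order. We claim that for all $p'\supset p$ and $q'\le^*q$ there are $p_0,p_1\supset p'$, $q''\le^*q'$ and $\xi<\w_1$ such that
$$(p_0,q'')\Vdash\xi\in\dot A\quad\text{and}\quad(p_1,q'')\Vdash\xi\in\dot B.\leqno(**)$$

Let $S$ be the set of all $\xi$ that some extension of $(p',q')$ forces into $\dot A$. Then $(p',q')$ forces $\dot A\subset S$, and hence $\dot B\cap S\ne\emptyset$. So two extensions $(p_0,q_0)$ and $(p_1,q_1)$ of $(p',q')$ force the same ordinal $\xi$ into $\dot A$ and $\dot B$, respectively. Extending $p_0$ and $p_1$, we may assume that they disagree at a point of $\{\alpha\}\times\w$. Let $q''(\beta)$ be a name equal to $q_e(\beta)$ if $p_e|\beta$ is in the generic filter, $e<2$, and to $q'(\beta)$ otherwise. Undefined values are read as the empty function. Then $q''\le^*q'$ and $(p_e,q'')\le(p_e,q_e)$, which proves the claim.

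Applying the claim $\w$ times with the usual bookkeeping, we get a countable set $I$ with $p\in\IC_I$, an ordinal $\eta<\w_1$ and a single $q''\le^*q$ with the following property. Every $p'\supset p$ in $\IC_I$ has extensions $p_0,p_1\in\IC_I$ satisfying $(**)$ for some $\xi<\eta$. Choose $(\bar p,\bar q)\le(p,q'')$ and $S\in W_\alpha$ such that $(\bar p,\bar q)$ forces $S$ to separate $\dot A\cap\eta$ from $\dot B\cap\eta$. Take $p_0,p_1,\xi$ for $p'=\bar p|I$. The condition $(\bar p\cup p_e,\bar q)$ extends both $(\bar p,\bar q)$ and $(p_e,q'')$. For $e=0$ this gives $\xi\in S$, and for $e=1$ it gives $\xi\notin S$, a contradiction.
\end{proof}

\begin{theorem}\label{mitchell}
If an inaccessible cardinal is consistent with ZFC, then so is the following statement: there is an $\aleph_2$-Suslin tree, and every space $X$ with $d(X)\le\aleph_1$ and $\Sln(X)\le\aleph_1$ has $w(X)\le\aleph_1$.
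\end{theorem}

\begin{proof}
Let $\lambda$ be the least inaccessible cardinal of $\LL$; we work in $\LL[\mathcal G]$. Since $\lambda$ is not weakly compact, $\LL$ contains a $\lambda$-Suslin tree \cite{Jen}. A $\lambda$-Knaster forcing adds no chain or antichain of size $\lambda$ to it, since $\lambda$ pairwise compatible conditions deciding distinct members would give one in the ground model. By (M1) it becomes an $\aleph_2$-Suslin tree.

Next we verify the weak Freese--Nation property, as is done for Cohen models (cf.\ \cite{FKS}). Let $a\subset\w$ and $\eta<\lambda$. By (M2), $a$ has a name $\dot a$ over $\LL[\mathcal C|\eta]$ in a countable Cohen poset. The countably many sets $\{n:p\Vdash n\in\dot a\}$, with $p$ in the generic filter of this poset, are cofinal among the subsets of $a$ belonging to $\LL[\mathcal C|\eta]$.

Let $\rk(a)$ be the least $\eta$ with $a\in\LL[\mathcal C|\eta]$. It is zero, a successor, or a limit of countable cofinality. Hence $\{b\subset a:\rk(b)<\rk(a)\}$ has a countable cofinal subfamily $\mathcal B_a^-$. By complementation, $\{b\supset a:\rk(b)<\rk(a)\}$ has a countable coinitial subfamily $\mathcal B^+_a$. Well-order the sets of each fixed rank in type $\le\w_1$. Let $f(a)$ consist of $a$, its predecessors of the same rank, and the members of the families $f(b)$ for $b\in\mathcal B_a^-\cup\mathcal B_a^+$. We check a pair $b\subset a$ by induction on the larger rank. If the ranks are equal, the earlier of the two sets lies in $f(a)\cap f(b)$. If $\rk(b)<\rk(a)$, apply the inductive hypothesis to $b$ and a member of $\mathcal B_a^-$ containing it. The remaining case is symmetric.

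Now let $d(X)\le\aleph_1$ and $\Sln(X)\le\aleph_1$. As before, we may assume that $X$ is compact. Fix a dense set $\{x_\xi:\xi<\w_1\}$. By Theorem~\ref{wfn}, the closure of $\{x_\xi:\xi<\eta\}$ has a base $\mathcal O_\eta$ of size $\le\aleph_1$ for each $\eta<\w_1$. We take it closed under finite unions. By (M3), all the sets $\{\xi<\eta:x_\xi\in O\}$, where $\eta<\w_1$ and $O\in\mathcal O_\eta$, lie in one model $W_\alpha$.

Given a point $x$ of an open set $U\subset X$, choose disjoint closed neighborhoods $A'$ of $x$ and $B'$ of $X\setminus U$. By compactness, the sets $A=\{\xi:x_\xi\in A'\}$ and $B=\{\xi:x_\xi\in B'\}$ satisfy the hypothesis of Lemma~\ref{sep}. So some set $S\subset\w_1$ in $W_\alpha$ separates $A$ from $B$. The closure of $\{x_\xi:\xi\in S\}$ is then a neighborhood of $x$ contained in $U$. By (M1) and (M3) there are at most $\aleph_1$ such sets $S$, so $w(X)\le\aleph_1$.
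\end{proof}

In this model the answer to Problem 2 of \cite{BFNT} is negative for $\kappa=\aleph_1$, even with $d$ in place of $hd$.

\begin{remark}\label{MA}
The conclusion of Theorem~\ref{wfn} is not provable in ZFC. Since ccc forcing preserves $\aleph_2$-Suslin trees, such a tree can coexist with $\mathrm{MA}+\cc>\aleph_2$. Under MA every continuum of weight $<\cc$ is a remainder of the half-line \cite{DH}. Applying this to the continuum $L$ of (B7) with $\kappa=\aleph_1$ gives a separable continuum with Suslinian number $\aleph_1$ and weight $\aleph_2$.
\end{remark}

The continuum of Remark~\ref{MA} contains $L$, so its hereditary density is $\aleph_2$. Our arguments leave the following two questions open.

\begin{problem}
Is it consistent that some continuum $X$ satisfies $hd(X)\le\Sln(X)<w(X)$ with $\Sln(X)$ uncountable?
\end{problem}

\begin{problem}
Is the inaccessible cardinal necessary in Theorem~\ref{mitchell}?
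\end{problem}

\end{document}
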